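# Which instances of the power set axiom are predicative?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterise the first-order definable classes of subsets that constructive set theory can prove to be sets, or to be set-generated above every subset. For the first property the Fullness axiom is complete. For the second, a version of van den Berg's NID principle with positive premises is complete. Both results cover the theorems of Martin-Löf's type theory that hold for Kripke structures, and an example shows that this qualification cannot be dropped from the first.

## 1 Introduction

Predicative mathematics rejects the power set axiom, but it often needs to collect all subsets with a given property. Sometimes this can be done: the Dedekind cuts form a set in Aczel's constructive set theory **CZF** [4]. In other cases, such as the prime ideals of a ring, one settles for a set of generators. Deciding what is possible in a given case is a recurring difficulty, especially in formal topology.

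The usual yardstick is Martin-Löf's type theory **ML₁wV**, in which **CZF** can be interpreted [1, 2]. Results such as Palmgren's on points of formal spaces [14] were first obtained in type theory and resisted proof in set theory. Van den Berg [5] introduced the principle NID of non-deterministic inductive definitions to close this gap, and a related axiom was proposed by Aczel, Ishihara, Nemoto and Sangu [3]. The evidence that such principles suffice has been a list of applications. What has been missing is a completeness theorem.

We prove two such theorems, for classes defined by an arbitrary first-order sentence over an arbitrary structure.

The first concerns smallness. Suppose that such a class can be proved to be a set using NID, the Regular Extension Axiom, the Presentation Axiom, Relativised Dependent Choice and Full Separation. Then **CZF** alone proves it to be a set, and the proof has a normal form: finitely many applications of Fullness, followed by an explicit definition. This happens exactly when the solutions of the sentence cannot be deformed, in a sense that involves only Kripke models of first-order logic. It also happens exactly when type theory proves the statement for all Kripke structures.

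The second theorem does the same for set-generation above every subset. Here the complete principle is NID with premises that are positive, rather than strictly positive.

For ordinary structures, however, type theory goes further. We give a first-order class that it proves to be a set, although all the above axioms together do not. So these axioms do not close the gap entirely.

Section 2 contains the definitions and the precise statements, and Section 3 derives smallness and set-generation from the normal forms. The main step is in Section 4, where we use interpolation to construct a deformation whenever there is no normal form. Sections 5 and 6 turn deformations into independence results for set theory and type theory. We discuss earlier work in Section 7 and list open questions in Section 8.

## 2 Small classes and set-generated classes

Our metatheory is **ZFC**. In Section 6.1, and only there, we assume two inaccessible cardinals in order to interpret a type-theoretic universe. For the axioms of **CZF** and its extensions we refer to [4].

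Throughout, $\Sigma$ is a finite relational signature, $Y$ is a finite list of further relation symbols, and $\varphi$ is a sentence over $\Sigma\cup Y$. We write $\vdash$ for derivability in intuitionistic first-order logic with equality. To keep the notation light we treat $Y$ as one $k$-ary symbol. Structures are inhabited. Sorts and function symbols can be coded as usual, and first-order hypotheses on the structure can be included in $\varphi$.

**Definition 2.1.** A *solution* of $\varphi$ over a $\Sigma$-structure $A$ is a subset $Y\subseteq A^k$ with $(A,Y)\models\varphi$. We consider two sentences of set theory.

- $\mathrm{Small}(\varphi)$: for every $A$, the solutions over $A$ form a set.
- $\mathrm{Gen}(\varphi)$: for every $A$ and $U\subseteq A^k$ there is a set $G$ of solutions such that, for each solution $Y\supseteq U$, some $Y'\in G$ satisfies $U\subseteq Y'\subseteq Y$.

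By Strong Collection over the singletons $U$, the second sentence implies that the class of solutions is *set-generated*: it has a subset $G$ such that every solution is a union of members of $G$. NID proves $\mathrm{Gen}(\varphi)$ for every finite game theory $\varphi$, by [5, Section 4], because $U\subseteq Y$ is a game sequent.

A *Kripke structure* consists of a poset $W$, an increasing family of inhabited sets $D_w$ ($w\in W$), and increasing interpretations of the relation symbols, with equality interpreted as a congruence. A solution over it is such an interpretation of $Y$ for which every node forces $\varphi$. We write $\mathrm{Small}^K(\varphi)$ and $\mathrm{Gen}^K(\varphi)$ for the two sentences with Kripke structures in place of structures. Ordinary structures are the case $W=1$.

**Definition 2.2.** Let $\pi(Y,r)$ be a bounded formula, possibly with parameters, in which $Y$ occurs only in subformulas $x\in Y$. Suppose each of these is *positive*, that is, lies in the antecedent of an even number of implications. Given sets $X$, $R$ and $b\subseteq R\times X$, call $Y\subseteq X$ *closed* if
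$$\forall r\in R\,\big(\pi(Y,r)\to\exists x\in Y\ (r,x)\in b\big).$$
The scheme **NID⁺** says that the class of closed subsets is set-generated.

NID is the special case where $\pi(Y,r)$ says $a_r\subseteq Y$. Like NID, the new scheme is provable in **IZF**, so it involves no choice. We put
$$\mathbf{CZF}^\sharp=\mathbf{CZF}+\mathrm{NID}^++\mathrm{REA}+\mathrm{PA}+\mathrm{RDC}+\text{Full Separation}.$$

We now describe the two normal forms.

**Definition 2.3.** A *tower* for $\varphi$ is a finite sequence of steps. A step consists of

- two new relation symbols $Z_0,Z_1$,
- a formula $\beta(\vec x)$ over $\Sigma$ and the symbols of the earlier steps, and
- two formulas $\psi_0(\vec x,y),\psi_1(\vec x,y)$ over $\Sigma\cup Y$.

Its axioms are
$$\text{(tot)}\quad\forall\vec x\,\big(\beta\to\exists y\,(Z_0(\vec x,y)\vee Z_1(\vec x,y))\big),\qquad\text{(sub)}\quad\bigwedge_{e<2}\forall\vec x\,y\,\big(Z_e(\vec x,y)\to\psi_e\big).$$
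We require that $\varphi$ and the axioms of the earlier steps prove $\forall\vec x\,(\beta\to\exists y\,(\psi_0\vee\psi_1))$. The tower *defines* $Y$ if $\varphi$ and all its axioms prove $\forall\vec x\,(Y(\vec x)\leftrightarrow\delta(\vec x))$ for some formula $\delta$ not containing $Y$.

**Example 2.4.** Let $\varphi$ say that $(L,R)$ is a Dedekind cut in an ordered set. Take one step, with $\beta(p,q)$ the formula $p<q$, with $\psi_0=L(p)$ and $\psi_1=R(q)$, and ignore $y$. Then $L(p)\leftrightarrow\exists q\,Z_0(p,q)$ and $R(q)\leftrightarrow\exists p\,Z_1(p,q)$. This is the familiar proof that the reals form a set [4].

**Definition 2.5.** A *positive presentation* of $\varphi$ is a finite set $\Gamma$ of sentences
$$\forall\vec x\,\big(\pi\to\exists y\,(\alpha_0\vee\alpha_1)\big)$$
over $\Sigma\cup Y$ and auxiliary relation symbols, such that:

1. each $\alpha_e$ is atomic or $\bot$, and $Y$ and the auxiliary symbols occur only positively in $\pi$;
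2. $\Gamma\vdash\varphi$;
3. some substitution of formulas over $\Sigma\cup Y$ for the auxiliary symbols turns all members of $\Gamma$ into consequences of $\varphi$.

The semantic criterion uses trees. A *tree* is a poset with a least element $0$ in which the predecessors of each element form a finite chain.

**Definition 2.6.** Let $Q$ and $T$ be trees and $\mathcal K$ a Kripke $\Sigma$-structure on $Q$. Regard $\mathcal K$ as a Kripke structure on $Q\times T$ that does not depend on the second coordinate. A solution of $\varphi$ over the latter is a *deformation* of $\varphi$. Its *base* is its restriction to $Q\times\{0\}$, viewed as an interpretation of $Y$ over $\mathcal K$. The deformation is *trivial* if it does not depend on the second coordinate.

**Example 2.7.** Take $Q=1$ and $Y$ nullary. The sentence $\neg\neg Y\to Y$ has a non-trivial deformation: let $T$ be a root with two leaves, and let $Y$ hold at just one leaf. The sentence $\neg\neg Y$ has a deformation whose base is not a solution: let $T$ be a two-element chain, and let $Y$ hold only at the top.

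As in [5], **ML₁wV** is extensional type theory with one universe, closed under W-types, and the type $V$ of iterative sets over it. **ML₁V** is the version without W-types. There is no elimination rule for the universe. A type theory *validates* a sentence if the type assigned to it by Aczel's interpretation is provably inhabited. Both theories validate **CZF** [1, 16].

**Theorem 2.8.** *The following are equivalent.*

1. $\mathbf{CZF}\vdash\mathrm{Small}(\varphi)$.
2. $\mathbf{CZF}^\sharp\vdash\mathrm{Small}(\varphi)$.
3. **ML₁wV** *validates* $\mathrm{Small}^K(\varphi)$.
4. *Every deformation of $\varphi$ is trivial.*
5. *Some tower for $\varphi$ defines $Y$.*

**Theorem 2.9.** *The following are equivalent, and they hold whenever* **ML₁wV** *validates* $\mathrm{Gen}^K(\varphi)$.

1. $\mathbf{CZF}+\mathrm{NID}^+\vdash\mathrm{Gen}(\varphi)$.
2. $\mathbf{CZF}^\sharp\vdash\mathrm{Gen}(\varphi)$.
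3. *The base of every deformation of $\varphi$ is a solution.*
4. *$\varphi$ has a positive presentation.*

**Theorem 2.10.** *There is a sentence $\varphi$ such that* $\mathrm{Small}(\varphi)$ *is validated by* **ML₁V** *but is not provable in* $\mathbf{CZF}^\sharp$.

## 3 Applying the normal forms

**Proposition 3.1.** *If some tower for $\varphi$ defines $Y$, then* **CZF** *proves* $\mathrm{Small}^K(\varphi)$, *and hence* $\mathrm{Small}(\varphi)$.

*Proof.* We argue in **CZF**. Forcing of a fixed formula is a bounded condition, and every fixed derivation is sound for it. Let $\mathcal K$ be a Kripke structure and $D=\bigcup_wD_w$.

By external induction on $j$ we find a set $G_j$ of interpretations of the symbols of the first $j$ steps, with the following property: for every solution $Y$ there is a $z\in G_j$ such that $(\mathcal K,z,Y)$ forces the axioms of those steps. For $G_0$ take a singleton.

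Let the next step be given by $\beta,\psi_0,\psi_1$. For $z\in G_j$ put
$$B_z=\{(w,\vec a):w\Vdash\beta(\vec a)\text{ in }(\mathcal K,z)\}.$$
By Fullness and Strong Collection there is a set $F$ such that, for all $z\in G_j$, every total relation from $B_z$ to $D\times2$ contains one that belongs to $F$. For $\rho\in F$, extend $z$ by letting $w$ force $Z_e(\vec a,d)$ if there are $w'\le w$ and $\vec a',d'$ in $D_{w'}$ with
$$((w',\vec a'),(d',e))\in\rho\qquad\text{and}\qquad w\Vdash\vec a=\vec a'\wedge d=d'.$$
Let $G_{j+1}$ be the set of all these extensions.

Suppose $z\in G_j$ is suitable for a solution $Y$. By the requirement on steps,
$$\{((w,\vec a),(d,e))\in B_z\times(D\times 2):d\in D_w,\ w\Vdash\psi_e(\vec a,d)\}$$
is total on $B_z$. It therefore contains a total relation $\rho\in F$, and the corresponding extension forces (tot) and (sub). This completes the induction.

Every solution is now the interpretation of $\delta$ in some member of the last $G_j$. So the solutions form a set, by Replacement and Bounded Separation. ∎

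**Proposition 3.2.** *If $\varphi$ has a positive presentation $\Gamma$, then* $\mathbf{CZF}+\mathrm{NID}^+$ *proves* $\mathrm{Gen}(\varphi)$.

*Proof.* Fix $A$ and $U$. Let $X$ consist of a point $*$ and all formal atoms $Z(\vec a)$, where $Z$ is $Y$ or an auxiliary symbol and $\vec a$ is a tuple from $A$. Subsets of $X$ determine interpretations of these symbols. Take the following rules.

- With premise $\top$, conclude $\{*\}$.
- With premise $\top$, conclude $\{Y(\vec a)\}$, for each $\vec a\in U$.
- For each member of $\Gamma$ and each $\vec a$, take the premise $\pi(\vec a)$. The conclusion consists of those atoms $\alpha_e(\vec a,d)$, with $d\in A$, that lie in $X$, together with $*$ if some $\alpha_e(\vec a,d)$ is a true $\Sigma$-atom or equation.

These finitely many families combine into one instance of NID⁺. Its closed sets are the models of $\Gamma$ with $U\subseteq Y$, with $*$ added. Since they all contain $*$, each includes a member of the generating set. By Definition 2.5, the $Y$-parts of the closed sets are exactly the solutions containing $U$. So the $Y$-parts of the generators form the required set $G$. ∎

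## 4 Deformations and logic

We use the Craig–Lyndon interpolation theorem for intuitionistic predicate logic without equality and function symbols [18, Section 4.4]. It says that if $\gamma\to\chi$ is derivable, then so are $\gamma\to\beta$ and $\beta\to\chi$ for some $\beta$ with the following properties. Its constants and free variables occur in both $\gamma$ and $\chi$. A relation symbol that occurs positively (negatively) in $\beta$ does so in both $\gamma$ and $\chi$. We handle equality by making its axioms explicit.

### 4.1 The canonical deformation

Let $L\supseteq\Sigma$ be a countable relational signature disjoint from $Y$. Let $\Gamma$ be a set of $L$-sentences and $\Lambda$ a set of sentences over $L\cup Y$, with $\Gamma\cup\Lambda\vdash\varphi$. One should think of $L$ as describing data that has already been collected into a set, and of $\Lambda$ as relating this data to a solution.

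Take copies $Y^0,Y^1,\dots$ of $Y$, and write $\theta^i$ and $\Lambda^i$ for the result of replacing $Y$ by $Y^i$. Take countably infinite sets of constants $C_0\subset C_1\subset\cdots$ with infinite differences.

A *world* $w$ consists of numbers $m(w),n(w)$ and a theory, also written $w$, in the language $L\cup\{Y^i:i<n(w)\}\cup C_{m(w)}$. This theory must contain $\Gamma$ and all $\Lambda^i$ with $i<n(w)$. It must also be saturated: consistent, deductively closed, and with the disjunction and existence properties. Worlds are ordered componentwise. The usual saturation lemma [19, Section 2.6] gives two facts.

- **(W1)** Suppose a theory in one of these languages contains $\Gamma$ and the relevant $\Lambda^i$, and does not prove $\chi$. Then it extends to a world, with the same copies of $Y$, that omits $\chi$.
- **(W2)** If a sentence $\theta\to\chi$ in the language of $w$ is not in $w$, then some $w'\ge w$ contains $\theta$ and omits $\chi$. If $\forall y\,\theta$ is not in $w$, then some $w'\ge w$ omits $\theta(d)$ for one of its constants $d$.

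Let $S$ consist of $\bot$, the formula $Y(\vec x)$ with distinct variables, and the subformulas of $\varphi$. For $\theta(\vec x)\in S$ and constants $\vec c$ of $w$, say that $w$ *secures* $\theta(\vec c)$ if
$$\theta^i(\vec c)\in w'\quad\text{for all }w'\ge w\text{ and all }i<n(w').$$

**Lemma 4.1.** *If $w$ secures $\theta(\vec c)$, there is an $L$-formula $\beta(\vec x)$ with $\beta(\vec c)\in w$ and $\Lambda\vdash\forall\vec x\,(\beta\to\theta)$. Symbols of $L\setminus\Sigma$ that occur only negatively in $\Lambda$ occur only positively in $\beta$.*

*Proof.* Put $n=n(w)$. By (W1), $w\cup\Lambda^n\vdash\theta^n(\vec c)$. Hence
$$\gamma\to\big(\lambda^n\to\theta^n(\vec c)\big)$$
is derivable without the logic of equality, for suitable $\gamma$ and $\lambda$. Here $\gamma\in w$ includes the equality axioms that do not mention $Y^n$, and $\lambda$ is a conjunction of members of $\Lambda$ and the congruence axiom for $Y$.

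Take an interpolant. It lies in $w$, contains no copy of $Y$, has its constants among $\vec c$, and satisfies the polarity condition. Replace each of its constants by a corresponding variable from $\vec x$, and add the conjunct $x_i=x_j$ whenever $c_i$ and $c_j$ are the same constant. Since $\Lambda$ contains no constants, the resulting formula $\beta$ is as required. ∎

Call a world *prime* if the following hold for instances of formulas in $S$.

- **(P1)** If it secures a $\Sigma$-atom, an equation or $\bot$, then it contains it.
- **(P2)** If it secures a disjunction, then it secures one of the disjuncts.
- **(P3)** If it secures $\exists y\,\theta$, then it secures $\theta(d)$ for one of its constants $d$.

Fix a world $w_0$. Let $Q$ be the tree of finite sequences $((k_1,w_1),\dots,(k_r,w_r))$ with $k_j\in\mathbb N$ and $w_0\le w_1\le\dots\le w_r$. Write $w_q$ for the last world of $q$, which is $w_0$ if $q$ is empty. Let $D_q$ be the set of constants of $w_q$, and let $q$ force an atomic $L$-sentence if it belongs to $w_q$. By saturation and (W2),
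$$q\Vdash\chi\iff\chi\in w_q\qquad\text{for all $L$-sentences $\chi$ with constants in $D_q$.}\tag{1}$$
Let $\mathcal K$ be the $\Sigma$-reduct of this Kripke structure.

**Lemma 4.2.** *Suppose all worlds $w\ge w_0$ are prime. Then there is a deformation of $\varphi$ over $\mathcal K$, with $|Q|,|T|\le2^{\aleph_0}$, such that:*

1. *$(q,0)\Vdash Y(\vec c)$ if and only if $w_q$ secures $Y(\vec c)$;*
2. *for each $i<n(w_0)$ there is a $t\in T$ such that $(0,t)\Vdash Y(\vec c)$ if and only if $Y^i(\vec c)\in w_0$.*

*Proof.* Let $T$ be the tree of finite sequences of pairs $(q,i)$, with $i<n(w_q)$, whose first components are pairwise incomparable. Say that $(q,t)\in Q\times T$ has *colour* $i$ if $t$ contains a pair $(q',i)$ with $q'\le q$. A node has at most one colour, and all nodes above it then have the same colour.

For $\theta\in S$ and $\vec c$ in $D_q$, define
$$(q,t)\rhd\theta(\vec c)\iff\begin{cases}\theta^i(\vec c)\in w_q&\text{if $(q,t)$ has colour $i$,}\\ w_q\text{ secures }\theta(\vec c)&\text{if $(q,t)$ has no colour.}\end{cases}$$
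This relation persists upwards. At each node it is closed under modus ponens and instantiation, and it respects equality. Interpret $Y$ by letting $(q,t)$ force $Y(\vec c)$ when $(q,t)\rhd Y(\vec c)$.

We show by induction that $\Vdash$ and $\rhd$ agree on $S$. The cases of atoms, $\bot$, $\wedge$, $\vee$ and $\exists$ follow from saturation and (P1)–(P3). For implications and universal formulas, $\rhd$ implies $\Vdash$ by the properties just listed and the induction hypothesis.

Conversely, suppose that $(q,t)\rhd\theta\to\chi$ fails. By (W2) there are $w'\ge w_q$ and $i<n(w')$ with $\theta^i\in w'$ and $\chi^i\notin w'$, where $i$ is the colour of $(q,t)$ if it has one. Since $t$ is finite, we can choose $k$ so that no first component in $t$ extends or equals $q'=q*(k,w')$.

If $(q,t)$ has a colour, put $t'=t$. Otherwise no first component in $t$ is $\le q$, so all of them are incomparable with $q'$, and we put $t'=t*(q',i)$. In both cases $(q',t')\ge(q,t)$ has colour $i$. By the induction hypothesis it forces $\theta$ but not $\chi$. The same choice of $(q',t')$, using the second half of (W2), deals with $\forall$.

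Every world secures $\varphi$, so we have a deformation. Statement 1 holds because $(q,0)$ has no colour. For statement 2, let $t$ consist of the single pair $(0,i)$. ∎

### 4.2 Completeness of the normal forms

**Proposition 4.3.** *If no tower for $\varphi$ defines $Y$, then $\varphi$ has a non-trivial deformation of cardinality at most $2^{\aleph_0}$.*

*Proof.* We perform all available steps. Start with $L_0=\Sigma$, $\Gamma_0=\emptyset$ and $\Lambda_0=\{\varphi\}$. At stage $s$, consider all pairs $(\beta,\theta)$ such that $\theta(\vec x)\in S$ is a disjunction or an existential formula, $\beta(\vec x)$ is an $L_s$-formula, and
$$\Lambda_s\vdash\forall\vec x\,(\beta\to\theta).$$
Each such pair gives a step. Its formulas $\psi_0,\psi_1$ are the disjuncts of $\theta$, or are both $\psi$ if $\theta$ is $\exists y\,\psi$. Add the new symbols to $L_s$, the axioms (tot) to $\Gamma_s$, and the axioms (sub) to $\Lambda_s$. Let $L,\Gamma,\Lambda$ be the unions over all $s\in\mathbb N$.

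Each step depends on finitely many steps from earlier stages. Hence any finite set of steps is contained in a tower.

Let $\vec c$ be distinct constants, and suppose that
$$\Gamma\cup\Lambda^0\cup\{Y^0(\vec c)\}\cup\Lambda^1\vdash Y^1(\vec c).$$
Only finitely many steps are used. Interpolate, putting $\Lambda^1$ and the congruence axiom for $Y^1$ on the side of the conclusion. This gives an $L$-formula $\delta$ such that $\varphi$ and the axioms of a tower prove $\forall\vec x\,(Y(\vec x)\leftrightarrow\delta(\vec x))$, contrary to our assumption. So by (W1) there is a world $w_0$ with $n(w_0)=2$ that contains $Y^0(\vec c)$ and omits $Y^1(\vec c)$.

Every $w\ge w_0$ is prime. Indeed, (P1) holds because $n(w)>0$. Suppose that $w$ secures $\theta(\vec a)$, a disjunction or an existential formula, and take $\beta$ from Lemma 4.1. The pair $(\beta,\theta)$ gave a step at some stage. By (tot) and saturation, $w$ contains some $Z_e(\vec a,d)$ for that step. By (sub), $w$ secures $\psi_e(\vec a,d)$. This proves (P2) and (P3).

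Lemma 4.2 now gives a deformation, and by its second statement the deformation is non-trivial. ∎

**Proposition 4.4.** *If $\varphi$ has no positive presentation, then it has a deformation of cardinality at most $2^{\aleph_0}$ whose base is not a solution.*

*Proof.* Let $L$ extend $\Sigma$ by a symbol $Z_\theta$ for each $\theta\in S$, whose arguments are the free variables of $\theta$. Let $\Lambda$ consist of the universal closures of the formulas $Z_\theta\to\theta$. Let $\Gamma$ consist of the universal closures of:

1. $Z_\varphi$;
2. $Z_\alpha\to\alpha$, for $\alpha\in S$ a $\Sigma$-atom, an equation or $\bot$;
3. $Z_{\theta\vee\chi}\to Z_\theta\vee Z_\chi$ and $Z_{\exists y\theta}\to\exists y\,Z_\theta$;
4. $\beta\to Z_\theta$, for every $L$-formula $\beta$ that is positive in the new symbols and satisfies $\Lambda\vdash\forall\vec x\,(\beta\to\theta)$.

Up to dummy quantifiers and repeated disjuncts, all these have the form required in Definition 2.5. Substituting $\theta$ for every $Z_\theta$ turns them into consequences of $\varphi$. For the fourth group this is because the substitution makes $\Lambda$ trivial.

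Write $Z_Y$ for $Z_{Y(\vec x)}$. If $\Gamma\vdash\varphi[Z_Y/Y]$, then a finite part of $\Gamma$, with $Z_Y$ renamed to $Y$, is a positive presentation. Hence there is a world $w_0$ that omits $\varphi[Z_Y/Y]$.

A world secures $\theta(\vec c)$ if and only if it contains $Z_\theta(\vec c)$. One direction follows from the choice of $\Lambda$. The other follows from Lemma 4.1 and the fourth group, since the new symbols occur only negatively in $\Lambda$. By the second and third groups, all worlds are prime.

The base of the deformation of Lemma 4.2 is therefore the interpretation of $Z_Y$ on $Q$. By (1), it does not force $\varphi$ at the root. ∎

## 5 Deformations and set theory

Fix a deformation of $\varphi$ on $Q\times T$. We construct a Kripke model of $\mathbf{CZF}^\sharp$ with a proper class of independent copies of $T$, in which each set depends on only a set of these copies. The construction adapts Lubarsky's model over the ordinals [12].

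### 5.1 The model

Let $\Xi=\mathrm{Ord}\times T$. For $\xi=(\alpha,t)$, let $T_\xi$ be the tree $\{t'\in T:t'\ge t\}$. A *node* is a pair $p=(q,\sigma)$, where $q\in Q$ and $\sigma$ chooses an element of each $T_\xi$, namely the root for all but finitely many $\xi$. Nodes are ordered coordinatewise, and $0$ is the least node. Since all factors are trees, two nodes with a common upper bound have a join $p\vee r$. We then call them *compatible*.

For a set $J\subseteq\Xi$, let $p_J$ result from $p$ by resetting the coordinates of $\sigma$ outside $J$ to their roots. Let $P_J$ be the set of all $p_J$. We shall use repeatedly that
$$\text{if $r\in P_J$ and $r\ge p_J$, then $p\vee r$ exists and $(p\vee r)_J=r$.}\tag{2}$$

A *name* is a set of pairs $(r,x)$, with $r$ a node and $x$ a name. Such a pair says that $x$ is a member from $r$ onwards, and $\operatorname{dom}(a)$ is the set of second components in $a$. A *$J$-name* is one in which, hereditarily, only nodes from $P_J$ occur. Every name is a $J$-name for some set $J$. As usual, $\check z=\{(0,\check y):y\in z\}$.

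With the usual forcing relation $\Vdash_J$, the $J$-names form the full Kripke model over $P_J$, which satisfies **IZF** [8]. For atomic $\chi$ whose parameters are $J$-names, put
$$p\Vdash\chi\iff p_J\Vdash_J\chi.\tag{3}$$
By (2) and induction on names, this does not depend on $J$. Extend $\Vdash$ by the Kripke clauses, with quantifiers ranging over all names. By (2) again, (3) holds for all bounded $\chi$.

**Lemma 5.1.** *For an arbitrary formula $\chi$ whose parameters are $J$-names, $p\Vdash\chi$ if and only if $p_J\Vdash\chi$.*

*Proof.* At $p$, a name $a$ is forced to equal its restriction
$$a|p=\{(r\vee p,\,x|p):(r,x)\in a,\ r\text{ compatible with }p\}.$$
So forcing above $p$ depends only on the poset ${\uparrow}p$ of nodes above $p$ and on the restricted parameters.

The posets ${\uparrow}p$ and ${\uparrow}p_J$ differ in finitely many factors, all outside $J$. Each factor outside $J$ has the form $\{t':t'\ge t\}$, and each tree of this form occurs infinitely often outside $J$. Permuting countably many of these coordinates therefore gives an isomorphism ${\uparrow}p\to{\uparrow}p_J$ that leaves the $Q$-coordinate and the coordinates in $J$ alone. It sends $a|p$ to $a|p_J$ for every $J$-name $a$. ∎

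**Proposition 5.2.** *Every axiom of $\mathbf{CZF}^\sharp$ is forced.*

*Proof.* Extensionality holds by the definition of forcing, and Set Induction follows by induction on names. Pairing, Union and Infinity follow from (3). In the remaining cases, choose $J$ so that all parameters are $J$-names.

*Separation.* By Lemma 5.1, a name for $\{x\in a:\chi(x)\}$ is
$$\{(r,x):r\in P_J,\ x\in\operatorname{dom}(a),\ r\Vdash x\in a\wedge\chi(x)\}.$$

*Strong Collection.* Suppose $p\Vdash\forall x\in a\,\exists y\,\chi(x,y)$. For each $(r,x)\in a$ with $r$ compatible with $p$, choose $y$ with $p\vee r\Vdash\chi(x,y)$. The pairs $(r,y)$ form a name $b$. At $p$ it is a collecting set, because a node above $p$ lies above $r$ exactly when it lies above $p\vee r$.

*REA.* Let $\lambda$ be an infinite cardinal such that the given name is hereditarily of size $<\lambda$. Let $u$ consist of the pairs $(0,x)$ for all $J$-names $x$ with this property. It is forced to be transitive. For $a\in\operatorname{dom}(u)$ and a total relation from $a$ to $u$, carry out the preceding construction with witnesses $y\in\operatorname{dom}(u)$. The resulting name $b$ lies in $\operatorname{dom}(u)$, so $u$ is forced to be regular.

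*RDC.* If the hypotheses are forced at $p$, choose successive witnesses $x_0,x_1,\dots$ at $p$. Then $\{(0,\langle\check n,x_n\rangle):n\in\mathbb N\}$ names the required sequence.

*PA.* Given $a$, let $b=\{(r,\check z):z=(r,x)\in a\}$. The assignment $\check z\mapsto x$ names a surjection $b\to a$. Suppose $p$ forces $f$ to be a surjection onto $b$. For each $z=(r,x)\in a$ with $r$ compatible with $p$, choose $y$ with $p\vee r\Vdash f(y)=\check z$. The pairs $(r,\langle\check z,y\rangle)$ name a section at $p$, since distinct names $\check z$ are nowhere equal. So $b$ is forced to be a base.

*NID⁺.* Let $G$ be a $J$-name for the set of all closed subsets of $X$ in the model of **IZF** over $P_J$. By (3), its members are closed in our model too. Suppose $p$ forces that $Y$ is closed and that $x_0\in Y$, where $x_0\in\operatorname{dom}(X)$. Put
$$Y'=\{(r,x):r\in P_J,\ r\ge p_J,\ x\in\operatorname{dom}(X),\ p\vee r\Vdash x\in Y\}.$$
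This is a $J$-name, and $p\Vdash x_0\in Y'\subseteq Y$. It remains to show that $p_J$ forces $Y'$ to be closed in the model over $P_J$.

Let $r\ge p_J$ in $P_J$, and suppose $r\Vdash_J\rho\in R\wedge\pi(Y',\rho)$. By (2) and (3), $p\vee r$ forces the same. By positivity it forces $\pi(Y,\rho)$. So for some $x\in\operatorname{dom}(X)$ it forces $x\in Y\wedge(\rho,x)\in b$. Then $(r,x)\in Y'$, and $r\Vdash_J(\rho,x)\in b$ by (3), as required.

*Subset Collection.* Over the other axioms, NID implies Fullness [5, Proposition 3.1], which is equivalent to Subset Collection [4]. ∎

### 5.2 Recovering the deformation

**Proposition 5.3.** *If $\mathbf{CZF}^\sharp$ proves $\mathrm{Small}(\varphi)$, then the deformation is trivial. If it proves $\mathrm{Gen}(\varphi)$, then the base is a solution.*

*Proof.* Identify $q\in Q$ with the node whose other coordinates are roots. For $a\in\bigcup_qD_q$ put
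$$[a]=\{(q,\check b):a,b\in D_q,\ q\Vdash a=b\}.$$
For $a,b\in D_q$, a node $(q,\sigma)$ forces $[a]=[b]$ exactly when $q\Vdash a=b$. Write $[\vec a]$ for the name of the corresponding tuple.

Let $A=\{(q,[a]):a\in D_q\}$. Interpret each symbol of $\Sigma$ by the pairs $(q,[\vec a])$ such that $q$ forces it to hold of $\vec a$. Let $U$ be the name obtained in the same way from the base of the deformation.

For $\xi\in\mathrm{Ord}\times\{0\}$ we have $T_\xi=T$. Write $(q,t)_\xi$ for the node with coordinate $t$ at $\xi$ and roots elsewhere, and put
$$Y_\xi=\{((q,t)_\xi,[\vec a]):(q,t)\Vdash Y(\vec a)\}.$$
The projection $(q,\sigma)\mapsto(q,\sigma(\xi))$ maps the nodes above any node onto the nodes above its image. So, by induction on formulas, $(q,\sigma)$ forces a first-order statement about $(A,Y_\xi)$ exactly when $(q,\sigma(\xi))$ forces it in the deformation. Likewise, statements about $(A,U)$ are evaluated in the base. In particular, $0$ forces every $Y_\xi$ to be a solution containing $U$.

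Suppose $\mathrm{Small}(\varphi)$ is forced. Take a $J$-name for the set of solutions over $A$, and choose $\xi$ as above outside $J$. Then $0\Vdash Y_\xi=g$ for some $J$-name $g$. By (3), whether $(q,t)_\xi$ forces $[\vec a]\in g$ does not depend on $t$. So the deformation is trivial.

Suppose $\mathrm{Gen}(\varphi)$ is forced. In the same way we find a $J$-name $g$ and $\xi\notin J$ such that $0$ forces $g$ to be a solution with $U\subseteq g\subseteq Y_\xi$. If $p=(q,\sigma)$ forces $[\vec a]\in g$, with $\vec a$ in $D_q$, then so does $p_J$. Hence $p_J\Vdash[\vec a]\in Y_\xi$, which means $(q,0)\Vdash Y(\vec a)$. Thus $0\Vdash g=U$, and the base is a solution. ∎

## 6 Deformations and type theory

Recall that an element $a$ of $V$ has the form $\sup(\bar a,\tilde a)$, with $\bar a$ a small type and $\tilde a:\bar a\to V$. Aczel's interpretation reads connectives and quantifiers as type formers. Quantifiers bounded by $a$ range over $\bar a$, so that a bounded formula $\chi$ becomes a small type $\|\chi\|$.

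### 6.1 Kripke structures

**Proposition 6.1.** *Consider a deformation of $\varphi$ of cardinality at most $2^{\aleph_0}$. If* **ML₁wV** *validates $\mathrm{Small}^K(\varphi)$, then it is trivial. If* **ML₁wV** *validates $\mathrm{Gen}^K(\varphi)$, then its base is a solution.*

*Proof.* Let $\kappa<\mu$ be inaccessible. Let $P$ be the poset of functions $\kappa\to T$ that take the value $0$ at all but finitely many places. The functors $P\to\mathbf{Set}$ form a model of extensional type theory with W-types [10, 13]. This model has a universe whose elements at $p$ are the functors ${\uparrow}p\to V_\mu$ [11].

*A smaller universe.* Say that $J\subseteq\kappa$ *supports* such a functor $B$ if $B(r)\to B(r')$ is bijective whenever $r\le r'$ agree on $J$. Equivalently, $B$ is isomorphic to a pullback along the projection of ${\uparrow}p$ onto its coordinates in $J$. Call $B$ *small* if its values have size $<\kappa$ and it has a support of size $<\kappa$. Smallness is preserved by restriction and by isomorphism, and $\mathbb N$ and the finite types are small. We check closure under the type formers.

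Let $A$ be small with support $J_0$, and let $B$ be a family of small types over $A$. Every element of $A$ is the image of an element at a node that agrees with $p$ outside $J_0$, and there are fewer than $\kappa$ of the latter. Let $J$ be the union of $J_0$ and supports for the values of $B$ at these elements. Then $|J|<\kappa$, and the map $\Sigma_AB\to A$ is a pullback along the projection onto the coordinates in $J$.

Pullback along this projection preserves limits and colimits. It also preserves dependent products: a section of pulled-back data above a node is determined by its values at the nodes whose coordinates outside $J$ are unchanged. Therefore it preserves W-types, which are colimits of iterates of polynomial functors. The projected poset has size $<\kappa$, so by inaccessibility all these operations preserve the bound on the values.

The small functors thus form a universe. Taking for $V$ the W-type of its generic family, we obtain a model of **ML₁wV**.

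*The solutions.* We may assume that the deformation lies in $V_\kappa$. Each $z\in V_\kappa$ has a copy $\check z:V$, built from constant types. A bounded statement about such copies has a global element if it is true, and is empty if it is false. In particular, $\check{\mathcal K}$ is a Kripke structure.

Let $X=\{(q,\vec a):\vec a\in D_q^k\}$. For $x=(q,\vec a)\in X$, let $O_x=\{t:(q,t)\Vdash Y(\vec a)\}$, an upward closed subset of $T$. For $\xi<\kappa$, regard $O_x^\xi=\{p:p(\xi)\in O_x\}$ as a subfunctor of $1$, and put
$$Y_\xi=\sup\Big(\sum_{x\in X}O^\xi_x,\ (x,u)\mapsto\check x\Big).$$

Apart from the evident inclusion $Y_\xi\subseteq\check X$, the statement that $Y_\xi$ is a solution over $\check{\mathcal K}$ is built from the formulas $\check x\in Y_\xi$ and from statements about copies, using connectives and quantifiers over copies. Each part of it has a truth value in Kripke semantics on $T$. We claim that there are maps in both directions between its type and the pullback of that truth value along $p\mapsto p(\xi)$.

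This follows by induction. The only point to check is that witnesses for $\vee$ and $\exists$ can be chosen naturally. But an upward closed subset of a tree is the disjoint union of the cones above its minimal elements, so it suffices to choose a witness at each minimal element.

The truth value of "$q$ forces $\theta$" is $\{t:(q,t)\Vdash\theta\}$. Hence every $Y_\xi$ is a solution. The same induction shows that a copy $\check U$, with $U\subseteq X$, is a solution in the model only if $U$ is a solution over $\mathcal K$.

*Conclusion.* Let $G:V$ be a global element. The small types $\bar G$ and
$$E=\sum_{z:\bar G}\sum_{x\in X}\|\check x\in\tilde Gz\|$$
have a common support $J$ of size $<\kappa$. Let $z$ be a global element of $\bar G$. Then whether $\|\check x\in\tilde Gz\|$ is inhabited at $p$ depends only on the restriction of $p$ to $J$. Choose $\xi\notin J$.

If $G$ is the set of solutions, then $\tilde Gz$ is extensionally equal to $Y_\xi$ for some such $z$. So each $O_x$ is either empty or all of $T$, and the deformation is trivial.

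Now let $U=\{x:0\in O_x\}$ be the base, and let $G$ witness $\mathrm{Gen}^K(\varphi)$ for $\check U$. Then some $\tilde Gz$ is a solution with $\check U\subseteq\tilde Gz\subseteq Y_\xi$. If $\|\check x\in\tilde Gz\|$ is inhabited at some node, it is inhabited at a node $p$ with $p(\xi)=0$, and so $x\in U$. Thus $\tilde Gz$ is extensionally equal to $\check U$, and $U$ is a solution. ∎

*Proof of Theorem 2.8.* Proposition 3.1 gives 5⇒1, and also 5⇒3, since type theory validates **CZF**. The implication 1⇒2 is trivial, 2⇒4 is Proposition 5.3, and 4⇒5 is Proposition 4.3. Finally, 3⇒5 follows from Propositions 6.1 and 4.3. ∎

*Proof of Theorem 2.9.* The implication 4⇒1 is Proposition 3.2, 1⇒2 is trivial, 2⇒3 is Proposition 5.3, and 3⇒4 is Proposition 4.4. If type theory validates $\mathrm{Gen}^K(\varphi)$, then statement 4 holds by Propositions 6.1 and 4.4. ∎

### 6.2 Ordinary structures

We now prove Theorem 2.10. In extensional type theory any two proofs of a negation are equal, so a choice made under a negated hypothesis does not depend on how that hypothesis was proved. We combine this with a majority vote.

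Let $\Sigma$ consist of a unary symbol $B$ and binary symbols $R_1,R_2,R_3$. Let $Y$ consist of unary symbols $C_1,C_2,C_3$. Put
$$d(x):=B(x)\vee\neg B(x),\qquad h_k(x):=\neg\big(\neg B(x)\wedge\forall y\,(R_k(x,y)\to C_1(y))\big).$$
Let $\varphi$ say that the following hold for all $x$, whenever $\{k,l,m\}=\{1,2,3\}$:

- **(a)** $C_k(x)\leftrightarrow\big(C_l(x)\vee C_m(x)\to d(x)\big)$;
- **(b)** $C_k(x)\to d(x)\vee h_l(x)$;
- **(c)** $h_k(x)\to C_1(x)\vee C_2(x)\vee C_3(x)$.

**Lemma 6.2.** **ML₁V** *validates* $\mathrm{Small}(\varphi)$.

*Proof.* We argue in type theory. Let $A$ be a structure and let $x$ range over $\bar A$. We write $B(x)$, $C_k(x)$ and $h_k(x)$ for the small types interpreting these formulas at $\tilde Ax$. The small type
$$I=\prod_{x:\bar A}\big(B(x)\to\{1,2,3\}^3\big)$$
depends only on the structure. For $g:I$ and $b:B(x)$, let $M_k(g,x,b)$ say that at least two entries of $g(x,b)$ equal $k$.

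Let $(C_1,C_2,C_3)$ be a solution. The proof of (c) assigns to each $u:h_k(x)$ a number $f_k(x,u)\in\{1,2,3\}$ and a proof of $C_{f_k(x,u)}(x)$. Each $b:B(x)$ yields proofs $u_k(b):h_k(x)$. Define $g:I$ by $g(x,b)_k=f_k(x,u_k(b))$. We claim that
$$C_k(x)\ \leftrightarrow\ B(x)+\prod_{b:B(x)}M_k(g,x,b).\tag{4}$$

Assume $C_k(x)$. The right-hand side follows from $d(x)$, so by (b) we may suppose that we have $v_l:h_l(x)$ for both $l\ne k$. If $f_l(x,v_l)\ne k$ for one of them, then (a) gives $d(x)$. So we may also suppose that $f_l(x,v_l)=k$ for both. Now $h_l(x)$ is a type of functions into the empty type. By extensionality, $u_l(b)=v_l$ for every $b:B(x)$. Hence $M_k(g,x,b)$ holds for all $b$.

Conversely, $B(x)$ implies $d(x)$, and hence $C_k(x)$ by (a). Suppose instead that $\prod_bM_k(g,x,b)$. By (a) it suffices to derive $d(x)$ from $C_l(x)$, for $l\ne k$. By the direction already proved, $C_l(x)$ gives either $B(x)$ or $\prod_bM_l(g,x,b)$. Since $M_k$ and $M_l$ exclude each other, the second alternative gives $\neg B(x)$. This proves (4).

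By (4), every solution is extensionally equal to a triple of subsets of $A$ defined from some $g:I$. These triples form a set indexed by $I$, and Bounded Separation gives the set of solutions. ∎

**Lemma 6.3.** *$\varphi$ has a non-trivial deformation.*

*Proof.* Let $Q$ be the tree of finite binary sequences. Choose pairs $(m_n,k_n)$ for $n\ge1$, with $m_n<n$, such that every element of $\mathbb N\times\{1,2,3\}$ occurs infinitely often. Give a sequence $t$ of length $n\ge1$ the *label* $(t{\restriction}m_n,k_n)$. Then for all $q\ge s$ and all $k$, infinitely many $t\ge q$ have label $(s,k)$.

Let $D_q=\{x_s:s\le q\}$, with equality interpreted as identity. Let $q$ force $B(x_s)$ when $q\ge s1$. Let it force $R_k(x_s,x_t)$ when $t$ has label $(s,k)$. Then $q\Vdash d(x_s)$ exactly when $q>s$.

Call $v:Q\to\{1,2,3\}$ *good* if, whenever $l\ne v(s)$, only finitely many $t$ with label $(s,l)$ have $v(t)=1$. We need the following observation.

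> $(*)$ For all $s$ and $k$ there is a good $v$ such that $v(s)=k$ and $v(t)=1$ for all $t$ with label $(s,k)$.

To see this, put $v(s)=k$, and give the empty sequence any value if it is not $s$. Define the other values by recursion on length: if $t$ has label $(s',l)$, put $v(t)=1$ when $v(s')=l$, and $v(t)=2$ otherwise. The only labelled sequence that can violate this rule is $s$, so $v$ is good.

Let $T$ consist of a root $0$ with the good functions as leaves. Put
$$(q,0)\Vdash C_k(x_s)\iff q>s,\qquad\qquad(q,v)\Vdash C_k(x_s)\iff q>s\text{ or }v(s)=k.$$
We check (a)–(c) for $x_s$ at each node.

At nodes with $q>s$, both $d(x_s)$ and all $C_k(x_s)$ are forced, so there is nothing to prove.

At $(s,v)$, exactly one $C_k(x_s)$ is forced, namely the one with $k=v(s)$. The formula $d(x_s)$ fails there but holds at all later nodes. This gives (a) and (c). For (b), let $l\ne v(s)$. Above every $q\ge s$ there is a $t$ with label $(s,l)$ and $v(t)\ne1$. So no $(q,v)$ forces $\forall y\,(R_l(x_s,y)\to C_1(y))$, and $(s,v)\Vdash h_l(x_s)$.

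At $(s,0)$, no $C_k(x_s)$ is forced, which gives (b). The right-hand side of (a) fails too, because by $(*)$ there is a good $v$ with $v(s)=l$. For (c), take $v$ as in $(*)$. Then $(s0,v)$ forces both $\neg B(x_s)$ and $\forall y\,(R_k(x_s,y)\to C_1(y))$, so $(s,0)$ does not force $h_k(x_s)$.

Thus we have a deformation, and it is clearly non-trivial. ∎

Theorem 2.10 follows from Lemmas 6.2 and 6.3 and Proposition 5.3.

## 7 Comparison with related work

Van den Berg [5, Section 4] and Aczel, Ishihara, Nemoto and Sangu [3] give syntactic conditions that suffice for set-generation. Hirata, Ishihara, Kawai and Nemoto [9] show that several particular applications are equivalent to fragments of NID. Theorem 2.9 gives a condition that is necessary as well as sufficient, for all first-order sentences. Theorem 2.8 adds that NID can be eliminated from any proof of $\mathrm{Small}(\varphi)$.

Rathjen and Tupailo [16] axiomatise a large class of sentences valid under Aczel's interpretation by means of choice principles. Their class of sentences is much wider than ours, whereas the principles we prove complete are theorems of **IZF**. Passmann [15] shows that the first-order logic of **CZF** is intuitionistic logic. That is a completeness theorem about which first-order sentences are valid. Ours concern the size of their classes of solutions.

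Curi [7] obtains independence results about particular classes from uniformity principles. Deformations express the same intuition, that a variable truth value cannot be tracked by an element of a set. In Section 5, the use of sets that eventually stop changing, and the proof of Separation by an isomorphism of cones, come from Lubarsky [12].

Theorem 2.8 can also be seen as a predicative counterpart of the Chang–Makkai theorem [6, Section 5.3], which says that a relation with few possible interpretations is definable from parameters. Here the parameters are relations supplied by Fullness. The three-way vote in Section 6.2 was suggested by the use of logical relations to separate sequential from parallel functions [17].

## 8 Conclusion and open questions

For first-order definable classes, provable smallness is the same in every theory between **CZF** and $\mathbf{CZF}^\sharp$, and it has a description in pure logic. The same holds for set-generation above every subset once NID⁺ is present. Extensional type theory agrees on smallness for Kripke structures, but proves more for ordinary ones.

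The main question we leave open is the status of NID⁺. It does not imply the power set axiom, by Theorem 2.8 and Example 2.7. But we have not shown that it follows from NID, or that type theory validates it, and we have not determined its proof-theoretic strength. In particular, we do not know whether NID can replace it in Theorem 2.9.

Our results are confined to first-order sentences and first-order hypotheses on the structure. They do not apply to Palmgren's theorem that a set-presented formal space whose points are all maximal has a set of points [14], because its hypothesis quantifies over subsets. It would be interesting to know how far they extend to infinitary sentences, where towers would have to be transfinite. Finally, we would like a criterion for the sentences $\varphi$ such that type theory validates $\mathrm{Small}(\varphi)$ itself.
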